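\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\allowdisplaybreaks

\title{\bf The optimal distortion of distributed voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a distributed election, each of $k$ districts nominates one of $m$ alternatives, and one of the nominees is elected. For districts of equal size, Filos-Ratsikas, Micha and Voudouris obtained distortion $O(mk)$ with cardinal ballots and $O(m^2k)$ with ordinal ones. Randomization later reduced these bounds to $O(k)$ and $O(\sqrt{m\log m})$, but the first was known to be tight only for unanimous rules, and the second was not known to be tight. We determine the optimal distortion over elections with at most $k$ districts of arbitrary sizes, up to constant factors and for all $k,m\ge2$. With cardinal ballots it is $\Theta(\min\{k,m^{2/5}\})$ if the districts randomize independently, and $\Theta(\min\{k,m^{1/3}\})$ if they share a lottery. With ordinal ballots it is $\Theta(\sqrt{m\log\min\{k,m\}})$ in both cases, so distributed mechanisms cannot match the centralized optimum $\Theta(\sqrt m)$. We also give tight bounds for deterministic local rules, with no assumption on unanimity, on tie-breaking, or on the relation between $k$ and $m$.
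\end{abstract}

\section{Introduction}

Many collective decisions are taken in two steps. Regions, departments or committees first settle on one proposal each, and a central body then chooses among the proposals. The central body never sees the ballots. It cannot tell whether a proposal had enthusiastic or lukewarm support, and it may never hear of an alternative that came second everywhere.

\citet{FMV20} measured the resulting loss by the \emph{distortion}, the worst-case ratio between the optimal social welfare and the welfare of the winner. For $m$ alternatives and $k$ equal districts, with a plurality vote in the second step, they proved the bound $1+mk/2$ for Range Voting and $1+3m^2k/4$ for Plurality Voting. Their matching lower bounds use $m>k$ and \emph{unanimous} local rules, which nominate an alternative whenever the whole district ranks it first.

Unanimity is harmless in a single district. With several districts, however, a nomination is also a message, and a district may do better to stay silent or to name a compromise. We therefore ask:
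\begin{center}
\emph{How much welfare must be lost when the districts may use any rule at all?}
\end{center}

\subsection{Our Setting and Contribution}

We keep the unit-sum model of \citet{FMV20} and, like \citet{FV24}, allow any rule in the second step. Mechanisms are classified by their ballots and by their use of randomness. Our main result settles every class.

\begin{theorem}\label{thm:main}
For all $k,m\geq 2$, the optimal distortion over elections with $m$ alternatives and at most $k$ districts is as in Table~\ref{tab:overview}. The upper bounds hold for arbitrary district sizes, and the lower bounds use equal districts.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
mechanism & cardinal & & ordinal & \\
\midrule
deterministic & $\Theta(m\kappa)$ & Thm.~\ref{thm:card-det} & $\Theta(m^2\kappa)$ & Thm.~\ref{thm:ord-det}\\
random final rule & $\Theta(\kappa)$ & Thm.~\ref{thm:card-det} & $\Theta(m^2\kappa)$ & Thm.~\ref{thm:ord-det}\\
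independent lotteries & $\Theta(\min\{k,m^{2/5}\})$ & Thms.~\ref{thm:ind-up}, \ref{thm:ind-low} & $\Theta(\sqrt{m\log\kappa})$ & Thms.~\ref{thm:ord-up}, \ref{thm:ord-low}\\
shared lottery & $\Theta(\min\{k,m^{1/3}\})$ & Thms.~\ref{thm:sh-up}, \ref{thm:sh-low} & $\Theta(\sqrt{m\log\kappa})$ & Thms.~\ref{thm:ord-up}, \ref{thm:ord-low}\\
\bottomrule
\end{tabular}
\caption{The optimal distortion with $m$ alternatives and at most $k$ districts. Here $\kappa=\min\{k,m\}$.}
\label{tab:overview}
\end{table}

Section~\ref{sec:cardinal} treats cardinal mechanisms. The best previous guarantee was $O(\min\{k,\sqrt{m\log m}\})$, and ours are polynomially better in $m$. For a shared lottery we also find the optimum for \emph{exactly} $k$ equal districts, for every $k\ge2$. It is $\Theta(\min\{k,\Phi\})$, where
\begin{equation}\label{eq:Phi}
\Phi=\min\Big\{t\in[2,\infty):\ t^2\ln t\ \ge\ \frac{m\ln m}{k}\Big\}.
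\end{equation}
Thus the loss grows linearly until $k\approx m^{1/3}$ and then \emph{falls}. It is $\Theta(\sqrt{m/k})$ for $m^{1/3}\le k\le m^{0.9}$, it is $\Theta(\sqrt{\log m/\log\log m})$ at $k=m$, and it is constant for $k\ge m\ln m$.

Section~\ref{sec:ordinal} treats ordinal mechanisms. For randomized ones, the worst case over $k$ was known to lie between $\Omega(\sqrt m)$ and $O(\sqrt{m\log m})$. We show that the logarithm is necessary, and that with $k<m$ districts it should be replaced by $\log k$.

\subsection{Related Work}

Distortion was introduced by \citet{PR06}. Without districts, the optimal distortion of randomized ordinal rules is $\Theta(\sqrt m)$, by the lower bound of \citet{BCHLPS15} and the upper bound of \citet{EKPS22}. The distortion of randomized distributed rules is asked for in Open Problem~6 of the survey by \citet{AFSV21}.

The closest work is that of \citet{FV24}. For cardinal ballots, they obtain $O(k)$ with a random final rule. Assuming unanimity, they prove $\Omega(mk)$ for deterministic mechanisms and $\Omega(k)$ for randomized ones. Without it, they prove $\Omega(\sqrt k)$ for deterministic local rules. For ordinal ballots, they prove $\Omega(m^2k)$ for deterministic mechanisms, and extend this to random final rules under a tie-breaking assumption. All these constructions need $m>k$. They also give fully randomized ordinal mechanisms with distortion $O(k\sqrt m)$ and $O(\sqrt{m\log m})$. Metric versions of the problem are studied by \citet{AFV22} and \citet{AKNPS25}. The latter derive lower bounds from a tournament defined by the local rule, as we do in Theorem~\ref{thm:card-det}.

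\citet{MPSW19,MSW20} study voters who send arbitrary short messages, and show that $\widetilde\Theta(m/\Delta^3)$ bits per voter are necessary and sufficient for randomized distortion $\Delta$. The exponent $1/3$ thus has a precedent in their work. In our setting a message is a single alternative, the winner must be one of the messages, and no logarithmic factors are lost.

Several of our ingredients are borrowed. Planting a common element in random sets and bounding the information revealed about it comes from multi-party set disjointness \citep{AMS99,BJKS04}. Electing an alternative that is sampled twice appears in \citep{GAX17}. Our ordinal mechanism combines the harmonic lottery of \citet{BCHLPS15} with the stable lotteries of \citet{CJMW20}, which \citet{EKPS22} brought to distortion. \citet{BDG18} proved $\Omega(\sqrt{m\log m})$ for \emph{truthful} centralized rules, whereas our lower bound assumes nothing about incentives. Its random arrangements of a hidden string are in the spirit of hidden matching problems \citep{GKKRW07}.

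\section{Preliminaries}

\subsection{Elections and Mechanisms}

There is a set $\calM$ of $m$ alternatives, and there are $n$ voters partitioned into districts. District $d$ has $n_d$ voters and \emph{share} $\omega_d=n_d/n$. The election is \emph{symmetric} if all shares are equal. Voter $i$ has values $v_{ia}\ge0$ with $\sum_a v_{ia}=1$.

A \emph{mechanism} knows $m$ and the district sizes. In each district $d$, a \emph{local rule} reads the ballots and nominates a \emph{representative} $r_d\in\calM$. A \emph{final rule} reads the list $(r_d)_d$ and elects one of its entries, $w$. Cardinal local rules see the values. Ordinal ones see only rankings consistent with the values; ties in our instances can be removed by an arbitrarily small perturbation. Range Voting (RV) nominates an alternative of largest total value, and Plurality Voting (PV) one with the most first places. We consider four nested classes.
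\begin{itemize}
\item \emph{Deterministic}: all districts use the same deterministic local rule, and the final rule is deterministic.
\item \emph{Random final rule}: as above, but the final rule may randomize.
\item \emph{Independent lotteries}: all rules may randomize, independently of each other.
\item \emph{Shared lottery}: all rules may use a common random seed, drawn independently of the values.
\end{itemize}
In the last two classes the local rule may vary with the district. In our mechanisms it does so only through the district's share.

\subsection{Social Welfare and Distortion}

Let $u_d(a)$ be the average value of $a$ in district $d$. The normalized \emph{social welfare} of $a$ is $\SW(a)=\sum_d\omega_du_d(a)$, so that $\sum_a\SW(a)=1$. Let $\OPT=\max_a\SW(a)$. The \emph{distortion} of a mechanism over a family of elections is the supremum of $\OPT/\E[\SW(w)]$. We write $\kappa=\min\{k,m\}$, and all hidden constants are absolute.

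In upper bounds, $o$ is an optimal alternative, $s=\SW(o)$ and $W=\E[\SW(w)]$. In lower bounds we assume that $m$ exceeds a large constant, as the claims are otherwise trivial. We often draw the election at random and use that the distortion is at least $\E[\OPT]/\E[\SW(w)]$. For a shared lottery it then suffices to bound $\E[\SW(w)]$ for each fixed seed.

\subsection{Probabilistic Tools}

If $Y$ is a sum of independent $[0,1]$-valued variables and $\E Y\le\nu$, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr[Y\ge y]\le(\e\nu/y)^y\ \text{ for } y>0,\qquad \Pr\big[|Y-\E Y|\ge \E Y/2\big]\le2\e^{-\E Y/12}.
\end{equation}
Let $\psi(t)=t\ln t-t+1\ge0$. Then $\psi(1)=\psi'(1)=0$, $\psi''(t)=1/t$, and
\[
t(\ln t-1)\le\psi(t)\le\min\{(t-1)^2,\ (t-1)\ln t\}.
\]
If a distribution has density $\lambda$ with respect to $P$, its (Kullback--Leibler) divergence from $P$ is $\E_P[\psi(\lambda)]$. When $P$ is a product measure, this is at least the sum of the divergences of the marginals. In particular, let $\xi_a$ be independent bits with means $p_a$, let $r$ take at most $m$ values, and put $z_a=\Pr[\xi_a=1\mid r]$. With $I$ denoting mutual information,
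\begin{equation}\label{eq:info}
p_a\,\E[\psi(z_a/p_a)]\le I(\xi_a;r)\qquad\text{and}\qquad\sum_aI(\xi_a;r)\le\ln m .
\end{equation}

\section{The Effect of Districts for Cardinal Mechanisms}\label{sec:cardinal}

\subsection{Deterministic Local Rules}

We first show that giving up unanimity gains at most a constant factor while the districts remain deterministic.

\begin{theorem}\label{thm:card-det}
The optimal cardinal distortion is $\Theta(m\kappa)$ for deterministic mechanisms and $\Theta(\kappa)$ with a random final rule. The lower bounds hold for symmetric elections with exactly $k\ge2$ districts.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Use RV locally, so that $u_d(r_d)\ge1/m$. There are at most $\kappa$ distinct representatives. The one whose districts have the largest total share has welfare at least $1/(m\kappa)$, while $\OPT\le1$. Moreover, the welfares of the distinct representatives sum to at least $\sum_d\omega_du_d(r_d)\ge s$. A uniformly random one therefore has expected welfare at least $s/\kappa$.

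\medskip\noindent\emph{Lower bounds.} Take $k$ single-voter districts and a mechanism of finite distortion. Every voter has positive value for her representative, since it wins the election made of $k$ copies of her.

Call an alternative \emph{weak} if it represents some voter who values it at most $2/m$. More than $m/2$ alternatives are weak: otherwise a voter with uniform values on the non-weak alternatives would make one of them weak. For each pair of weak alternatives, consider the voter with value $1/2$ for both. One of the two represents her, and we say that it \emph{beats} the other. By averaging, some $x$ is beaten by at least $m/8$ weak alternatives. Choose $\ell=\min\{k,\lceil m/8\rceil\}\ge2$ of them, $a_1,\dots,a_\ell$.

Split the districts as evenly as possible into $\ell$ groups, each of share at most $\min\{2/\ell,2/3\}$. The voters of group $j$ have value $1/2$ for $x$ and $a_j$. Then $\SW(x)=1/2$ and every representative has welfare at most $1/\ell$. So the distortion is at least $\ell/2$ for any final rule.

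If the final rule is deterministic and elects $a_j$, replace the voters of group $j$ by copies of a voter witnessing that $a_j$ is weak. The representatives do not change, so $a_j$ still wins. Now $\SW(a_j)\le4/(\ell m)$ and $\SW(x)\ge1/6$, which gives distortion at least $\ell m/24$.
\end{proof}

\subsection{A Shared Lottery}

Our randomized mechanisms fix a \emph{default} alternative $a_0$, whose nomination serves as an abstention. A shared lottery lets the districts concentrate their nominations on a common random shortlist.

\begin{theorem}\label{thm:sh-up}
With a shared lottery, there is a cardinal mechanism with distortion
\begin{itemize}
\item[\em (i)] $O(\min\{k,\Phi\})$ for symmetric elections with exactly $k$ districts, where $\Phi$ is given by \eqref{eq:Phi};
\item[\em (ii)] $O(\min\{k,m^{1/3}\})$ for elections with at most $k$ districts of arbitrary sizes.
\end{itemize}
\end{theorem}

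\begin{proof}
Theorem~\ref{thm:card-det} gives $O(k)$. Suppose that $t\ge2$ and $\omega>0$ satisfy $t^2\ln t\ge\omega m\ln m$. Call $d$ \emph{large} if $\omega_d>\omega$ and \emph{small} otherwise, and let $b$ be the number of large districts. We achieve distortion $O(t+b)$. Part (i) follows with $\omega=1/k$ and $t=\Phi$, and part (ii) with $\omega=m^{-1/3}$ and $t=2m^{1/3}$.

\paragraph{The mechanism.}
Given numbers $x_d(a)\in[0,1]$, a \emph{shortlist vote} works as follows. The shared lottery puts each $a\ne a_0$ in a set $R$ independently with probability $1/t$. Given $R$, the districts act independently. District $d$ nominates $a\in R$ with probability $x_d(a)/(1+x_d(R))$, where $x_d(R)=\sum_{c\in R}x_d(c)$, and otherwise nominates $a_0$. The \emph{score} of $a\neq a_0$ is the total share of the districts that nominate it. An alternative of highest score wins, and $a_0$ wins if all districts abstain.

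The mechanism runs one of five procedures, each with probability $1/5$:
\begin{itemize}
\item all districts nominate $a_0$;
\item all districts nominate the same uniformly random alternative;
\item all districts use RV, and a uniformly random large district (any district, if $b=0$) decides;
\item the \emph{heavy} shortlist vote, with $x_d(a)=\one{u_d(a)>1/t}$ for small $d$;
\item the \emph{light} shortlist vote, with $x_d(a)=t\,u_d(a)\one{u_d(a)\le1/t}$ for small $d$.
\end{itemize}
In both votes $x_d\equiv0$ for large $d$, and $x_d(a)\le t\,u_d(a)$ always.

By the first procedure we may assume $o\ne a_0$, and the second gives $W\ge1/(5m)$. By the third, large districts contribute at most $5bW$ to $s$. Split the rest of $s$ as $s_{\rm heavy}+s_{\rm light}$, according to whether $u_d(o)>1/t$. Fix one of the two votes and let $s'>0$ be the corresponding part. We must show $s'=O(tW)$, so we may assume $s'>54t/m$. In particular, $t<m$.

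Put $\mu=\sum_d\omega_dx_d(o)$. Then $\mu\ge s'$ in the heavy vote. In the light vote,
\begin{equation}\label{eq:mu}
\mu=ts'>54\,\omega\ln m/\ln t\ge\omega .
\end{equation}
Call $a$ \emph{poor} if $\SW(a)<\sigma:=s'/(6\e t)$.

\paragraph{A coupling.}
Let $R'=R\setminus\{o\}$. The \emph{first run} is the vote on $R'$. Next, let each district independently switch to $o$ with probability $x_d(o)/(1+x_d(R')+x_d(o))$. The resulting \emph{second run} is distributed as the vote on $R'\cup\{o\}$, and no score other than that of $o$ has increased.

Let $Y$ be the score of $o$ in the second run. Since $\E[x_d(R')]\le1$, Jensen's inequality gives $\E Y\ge\mu/3$. Conditioning on $R'$ gives
\[
\E[Y^2]\le\mu^2+\sum_d\omega_d^2x_d(o)\le2\mu^2,
\]
where the last step uses $x_d(o)\in\{0,1\}$ in the heavy vote and \eqref{eq:mu} in the light one. By the Paley--Zygmund inequality, $\Pr[Y\ge\mu/6]\ge1/72$.

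Now consider a poor alternative in the first run. In the heavy vote its score is always at most $t\sigma<\mu/6$. In the light vote its expected score given $R'$ is at most $t\sigma=\mu/(6\e t)$, and each district adds at most $\omega$. By \eqref{eq:chernoff} and \eqref{eq:mu}, the score reaches $\mu/6$ with probability at most $t^{-\mu/(6\omega)}\le m^{-9}$.

Hence, with probability at least $1/72-m^{-8}\ge1/144$, we have $Y\ge\mu/6$ and all poor alternatives score below $\mu/6$ in the first run. On this event there are two possibilities. If some score in the first run reaches $\mu/6$, the winner of that run is not poor. If none does, $o$ wins the second run. The actual vote is the first run with probability $1-1/t\ge1/2$ and the second with probability $1/t$. Therefore
\[
W\ge\frac15\cdot\frac1{144}\min\Big\{\frac\sigma2,\frac st\Big\}=\Omega(s'/t).\qedhere
\]
\end{proof}

For the lower bounds we use \emph{set elections}. Each district $d$ has one voter, whose values are uniform on a set $A_d\subseteq\calM$ (on $\calM$, if $A_d$ is empty). We write $\mult(a)$ for the number of sets that contain $a$.

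\begin{theorem}\label{thm:sh-low}
Every cardinal mechanism with a shared lottery has distortion $\Omega(\min\{k,\Phi\})$ for symmetric elections with exactly $k\ge2$ districts. Consequently, its distortion with at most $k$ districts is $\Omega(\min\{k,m^{1/3}\})$.
\end{theorem}

\begin{proof}
The second claim follows from the first by using $\min\{k,\lceil m^{1/3}\rceil\}$ districts. Fix the seed.

\paragraph{Case I: $k\le m^{0.9}$.}
Here $\Phi=\Theta(\sqrt{m/k})$. Let $L=\lfloor m/k\rfloor$ and $t=\min\{k,\lfloor\sqrt L\rfloor\}$. Take $k$ sets of size $L$ that are disjoint, except that one alternative $o$ lies in the first $t$ of them. Relabel the alternatives uniformly at random. Given $A_d$, the alternative $o$ is uniform in $A_d$ if $d\le t$, and uniform outside $A_d$ otherwise. So $o$ is nominated with probability at most $t/L+2k/m\le3/t$. It has welfare $t/(kL)$, and every other alternative has at most $1/(kL)$. The distortion is therefore at least $t/4$.

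\paragraph{Case II: $k>m^{0.9}$.}
Let $t=\Phi$. We may assume $t>2$, so that $t^2\ln t=(m\ln m)/k$, $t\le m^{0.06}$ and $k\le m\ln m$. Let $p=m^{-1/2}$. Under the reference distribution $P$, each $A_d$ contains each alternative independently with probability $p$. For the hard distribution, also pick a uniformly random $o$ and insert it into each set independently with probability $tp$.

By \eqref{eq:chernoff}, with probability at least $1-1/m$ all sets have size in $[\sqrt m/2,2\sqrt m]$, every $a\ne o$ has $\mult(a)\le2kp$, and $ktp/2\le\mult(o)\le3ktp$. Thus $\E[\OPT]=\Omega(t/m)$ and $\E[\SW(w)]\le(5+6t\gamma)/m$, where $\gamma=\Pr[w=o]$. It remains to show $\gamma=O(1/t)$.

Given $o$, the law of $r_d$ has density $\lambda_{d,o}=1+t(z-p)$ with respect to its law under $P$, where $z=P[o\in A_d\mid r_d]$. We claim that
\begin{equation}\label{eq:contract}
\psi(\lambda_{d,o})\le\frac{5t\ln(1+t)}{\ln m}\cdot p\,\psi(z/p).
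\end{equation}
If $z\ge\sqrt p$, then $\psi(\lambda_{d,o})\le tz\ln(1+t)$, while $p\psi(z/p)\ge z(\ln(z/p)-1)\ge z(\ln m)/5$. If $z<\sqrt p$, then $\psi(\lambda_{d,o})\le t^2(z-p)^2$, while $p\psi(z/p)\ge(z-p)^2/(2\sqrt p)$ by Taylor's theorem. As $2t^2\sqrt p\le1/\ln m$, the claim holds in both cases.

Compare the law of $(o,(r_d)_d)$ with the law in which $o$ is uniform and the representatives are drawn from $P$ independently of $o$. By \eqref{eq:info} and \eqref{eq:contract}, the divergence is
\[
\frac1m\sum_{o}\sum_d\E_P[\psi(\lambda_{d,o})]\le\frac{5kt\ln(1+t)}m=O\Big(\frac{\ln m}t\Big).
\]
The event $w=o$ has probability $\gamma$ under the first law and $1/m$ under the second. By convexity, the divergence is at least $\psi(\gamma m)/m\ge\gamma(\ln(\gamma m)-1)$. If $\gamma\ge1/t$, this is at least $\gamma(\ln m)/2$. Hence $\gamma=O(1/t)$.
\end{proof}

\subsection{Independent Lotteries}

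Without a common shortlist, the districts can still agree by chance. In the next mechanism most districts abstain, so that a repeated nomination is informative.

\begin{theorem}\label{thm:ind-up}
With independent lotteries, there is a cardinal mechanism with distortion $O(\min\{k,m^{2/5}\})$ for elections with at most $k$ districts of arbitrary sizes.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:card-det}, it suffices to achieve $O(D)$, where $D=m^{2/5}$. Put $\theta=D/m=D^{-3/2}$. Call $d$ \emph{large} if $\omega_d>1/D$ and \emph{small} otherwise. A small district is \emph{intense} if $\beta_d:=\omega_d\max_{a\ne a_0}u_d(a)\ge\theta$. The number $h$ of intense districts is at most $1/\theta$.

\paragraph{The mechanism.}
A large district nominates its RV winner, a uniformly random alternative, or $a_0$, each with probability $1/3$. A small district \emph{draws} its representative from the distribution $u_d$ with probability $D\omega_d/3$. If it is intense, it nominates its best alternative other than $a_0$ with a further probability $1/3$. With the remaining probability it nominates $a_0$.

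A district is \emph{active} if it is small and $r_d\ne a_0$. An alternative is \emph{repeated} if it represents at least two active districts. The final rule tries one of four options uniformly at random, and elects any representative if that option is unavailable:
\begin{itemize}
\item[(a)] elect $a_0$;
\item[(b)] elect the representative of a uniformly random large district;
\item[(c)] elect the representative of a uniformly random active district;
\item[(d)] elect a repeated alternative.
\end{itemize}

\paragraph{Reductions.}
Option (a) gives $W\ge\SW(a_0)/12$, so assume $o\ne a_0$ and $\SW(a_0)\le1/2$. Let $\pi(a)=\sum_{d\text{ small}}\omega_du_d(a)$. There are fewer than $D$ large districts, so option (b) gives $W\ge(s-\pi(o))/(12D)$. We may thus assume $\pi(o)\ge s/2$.

The expected number of active districts is at most $(D+h)/3$. By independence and Jensen's inequality, given that a small district nominates some $a\neq a_0$, option (c) selects that district with probability at least $1/(1+(D+h)/3)\ge3/(4(D+h))$. Hence
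\begin{equation}\label{eq:active}
W\ge\frac{D\sum_{a\ne a_0}\pi(a)^2+\sum_{d\text{ intense}}\beta_d}{16(D+h)}.
\end{equation}
If a large district exists, option (b) gives $W\ge1/(12m)$. If not, then $\sum_{a\ne a_0}\pi(a)^2\ge1/(4m)$, and \eqref{eq:active} gives $W\ge1/(64m)$ because $\theta\ge1/m$. So we may also assume $s\ge4\theta$.

\paragraph{Case I: $s\ge1/D$.}
By \eqref{eq:active}, $W=\Omega\big((Ds^2+h\theta)/(D+h)\big)$. For $h\le D$ this is $\Omega(s^2)=\Omega(s/D)$. For $D<h\le1/\theta$ it is $\Omega(\theta(Ds^2+1))=\Omega(\theta\sqrt D\,s)=\Omega(s/D)$.

\paragraph{Case II: $s<1/D$, and $\omega_du_d(o)\ge s/4$ for some small $d$.}
This district is intense, so the numerator in \eqref{eq:active} is at least $\max\{s/4,h\theta\}$. Thus $W=\Omega(\min\{s/D,\theta\})$. This is $\Omega(s/D)$, since $s/D<D^{-2}\le\theta$.

\paragraph{Case III: $s<1/D$, and $\omega_du_d(o)<s/4$ for all small $d$.}
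Call $a$ \emph{poor} if $\SW(a)<s/D$. As $s/D<\theta$, an active district can nominate a poor alternative only by drawing it. So some poor alternative is repeated with probability at most
\[
\sum_{a\text{ poor}}\frac12\Big(\frac{D\pi(a)}3\Big)^2\le\frac{Ds}{18}\le\frac1{18}.
\]
If a repeated alternative exists with probability at least $1/3$, then option (d) elects a non-poor alternative with probability at least $1/4$, and we are done.

Suppose otherwise. A small district $d$ draws $o$ with probability $y_d=D\omega_du_d(o)/3$. The sum $y=\sum_dy_d$ lies in $[Ds/6,1/3]$, and $y_d\le y/2$. Therefore
\[
\sum_{d<d'}y_dy_{d'}\ge\frac{y^2}4\ge\frac{(4D\theta)^2}{144}=\frac1{9D}.
\]
For each pair $d,d'$, with probability at least $1-1/3-y\ge1/3$ the other small districts neither draw $o$ nor create a repetition among themselves. If in addition $d$ and $d'$ draw $o$, then $o$ is the only repeated alternative. These events are disjoint for different pairs. So option (d) elects $o$ with probability at least $1/(27D)$.
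\end{proof}

The matching lower bound has an extra difficulty. Among random sets of density $1/k$, some alternatives have unbounded multiplicity, and a mechanism can find one by focusing on a few alternatives. We therefore make the alternatives it focuses on rare. Since the focus may move in response, we choose the distribution as a fixed point.

\begin{theorem}\label{thm:ind-low}
Every cardinal mechanism with independent lotteries has distortion $\Omega(k)$ for symmetric elections with exactly $k$ districts, whenever $2\le k\le m^{2/5}$. Consequently, for every $k\ge2$, its distortion with at most $k$ districts is $\Omega(\min\{k,m^{2/5}\})$.
\end{theorem}

\begin{proof}
Let $\eta=m^{-1/10}$. A vector $p\in[\eta/k,1/k]^{\calM}$ defines a distribution $P$ over set elections, in which the bits $\xi_{d,a}=\one{a\in A_d}$ are independent with means $p_a$. The pairs $(A_d,r_d)$ are then independent across districts.

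\paragraph{Choosing $p$.}
Define
\[
\iota(a)=\max_{c\ne a}\sum_dI(\xi_{d,a};r_d\mid\xi_{d,c}),
\]
which is continuous in $p$. We claim that $\sum_a\iota(a)\le4k\ln m$. Let $c(a)$ attain the maximum. Choosing $C\subseteq\calM$ uniformly at random shows that, for some $C$, the alternatives $a\notin C$ with $c(a)\in C$ carry at least a quarter of the sum. For these, independence of the bits gives
\[
I(\xi_{d,a};r_d\mid\xi_{d,c(a)})\le I\big(\xi_{d,a};r_d\mid(\xi_{d,c})_{c\in C}\big).
\]
By \eqref{eq:info}, the right-hand sides sum to at most $\ln m$ in each district, which proves the claim.

By Brouwer's theorem, there is a $p$ such that $p_a=\frac1k\max\{\eta,\,1-k\iota(a)/\eta\}$ for all $a$. Fix it. Then
\begin{equation}\label{eq:dichotomy}
p_a=\eta/k\quad\text{or}\quad\iota(a)\le\eta/k\qquad\text{for every }a.
\end{equation}
Let $G=\{a:p_a\ge1/(2k)\}$. Every $a\notin G$ has $\iota(a)>\eta/(2k)$, so $|\calM\setminus G|\le8k^2(\ln m)/\eta\le m/2$. For $o\in G$, let $P_o$ be $P$ conditioned on $o$ lying in every set, and let $\E_o$ be its expectation. The districts remain independent under $P_o$.

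\paragraph{Other winners have small multiplicity.}
Fix $o\in G$ and $a\ne o$. Put $z_{d,a}=P_o[a\in A_d\mid r_d]$ and $Y_a=\sum_dz_{d,a}\one{z_{d,a}>8/k}$. We have $\E_oY_a\le2\eta$. In the first case of \eqref{eq:dichotomy}, this holds because $\E_oz_{d,a}=p_a$. In the second case, note that $z\le p_a\psi(z/p_a)$ for $z\ge8p_a$. So \eqref{eq:info} gives
\[
\E_oY_a\le\sum_dI(\xi_{d,a};r_d\mid\xi_{d,o}=1)\le\iota(a)/p_o\le2\eta.
\]
By \eqref{eq:chernoff}, $P_o[Y_a\ge20]\le\eta^{20}=m^{-2}$. Thus, with probability at least $1-1/m$, every $a\ne o$ has $\sum_dz_{d,a}\le28$. Given the representatives, this sum is the expectation of $\mult(a)$, and $w$ is independent of the sets. Hence
\begin{equation}\label{eq:mult}
\E_o[\mult(w)\one{w\ne o}]\le28+k/m\le29 .
\end{equation}

\paragraph{Some $o$ rarely wins.}
Under $P_o$, the law of $r_d$ has density $\lambda_{d,o}=P[o\in A_d\mid r_d]/p_o\le2k$ with respect to its law under $P$. Let $\delta_o=\sum_d\E_P[\psi(\lambda_{d,o})]$. By \eqref{eq:info}, $\sum_{o\in G}\delta_o\le2k^2\ln m$. By Markov's inequality we can fix $o\in G$ with
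\[
\delta_o\le12k^2(\ln m)/m\qquad\text{and}\qquad P[w=o]\le6/m .
\]
Let $\Lambda=m^{1/25}$, and call $d$ \emph{loud} if $\lambda_{d,o}>\Lambda$. Then $\sum_dP_o[d\text{ is loud}]\le\delta_o/(\ln\Lambda-1)=O(k^2/m)$. By independence, two or more districts are loud with $P_o$-probability $O(k^4/m^2)=O(1/k)$.

If at most one district is loud, the joint density $\prod_d\lambda_{d,o}$ is at most $2kL$, where $L=\prod_d\min\{\lambda_{d,o},\Lambda\}$. For all $t\ge0$ we have
\[
\min\{t,\Lambda\}^5\le1+5(t-1)+20\Lambda^4\psi(t).
\]
Indeed, the two sides agree to first order at $t=1$, the right side has the larger second derivative on $(0,\Lambda)$, and it is increasing beyond $\Lambda$. Since $\E_P\lambda_{d,o}=1$, it follows that $\E_P[L^5]\le\exp(20\Lambda^4\delta_o)=O(1)$. By H\"older's inequality and $k^2\le m^{4/5}$,
\begin{equation}\label{eq:rare}
P_o[w=o]\le O(1/k)+2k\,(6/m)^{4/5}\,\E_P[L^5]^{1/5}=O(1/k).
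\end{equation}

\paragraph{The distortion.}
Under $P_o$, each set has expected size between $m/(4k)$ and $m/k+1$. By \eqref{eq:chernoff}, with probability at least $1-1/m$ all sizes lie in $[m/(8k),2m/k]$. In that case $\mult(a)/(2m)\le\SW(a)\le8\,\mult(a)/m$ for every $a$. So $\E_o[\OPT]=\Omega(k/m)$, whereas $\E_o[\SW(w)]=O(1/m)$ by \eqref{eq:mult} and \eqref{eq:rare}.
\end{proof}

\section{Ordinal Mechanisms}\label{sec:ordinal}

\subsection{Deterministic Local Rules}

Like \citet{FV24}, we use districts in which all voters have different favorites. Their tie-breaking assumption is replaced by a random choice, which ensures that no representative has support in districts of another type.

\begin{theorem}\label{thm:ord-det}
The optimal ordinal distortion is $\Theta(m^2\kappa)$, both for deterministic mechanisms and with a random final rule. The lower bound holds for symmetric elections with exactly $k$ districts.
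\end{theorem}

\begin{proof}
\emph{Upper bound.} Under PV, at least a $1/m$ fraction of district $d$ ranks $r_d$ first, so $u_d(r_d)\ge1/m^2$. The representative whose districts have the largest total share has welfare at least $1/(m^2\kappa)$.

\medskip\noindent\emph{Lower bound.} Let $t=\lfloor m/4\rfloor$. Split $\calM$ into a set $T$ of size $3t$ and a set $Z$ of size at least $m/4$, and fix $x\in Z$. For each $U\subseteq T$ of size $t$, define a district $E_U$ with one voter for every $a\in U$. She ranks $a$ first, $x$ second, then the rest of $Z$, and then everything else. If the distortion is finite, the representative of $E_U$ lies in $U$. To see this, take $k$ copies of $E_U$ in which all voters value only their favorites.

For a set $R\subseteq T$ of size $t$, call $a\in R$ \emph{isolated} if it represents some $E_U$ with $U\cap R=\{a\}$. Choose $R$ and then $a\in R$ uniformly at random, and condition on $R'=R\setminus\{a\}$. Then $a$ is uniform among the $2t+1$ members of $T\setminus R'$. Fewer than $t$ of these members represent no $E_U$ with $U\subseteq T\setminus R'$, since any $t$ of them form such a set $U$. So $a$ is isolated with probability at least $1/2$, and some $R$ has at least $t/2$ isolated members.

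Choose $\ell=\min\{k,\lceil t/2\rceil\}$ of them, $a_1,\dots,a_\ell$, with witnesses $U_1,\dots,U_\ell$. Split the $k$ districts as evenly as possible among the types $E_{U_j}$. In type $j$, the voter with favorite $a_j$ has uniform values on $\{a_j\}\cup Z$. Every other voter has value $1/2$ for her favorite and for $x$. Then $\SW(x)\ge1/4$, while every representative has welfare at most $\frac2\ell\cdot\frac1t\cdot\frac4m$. The distortion is at least $\ell tm/32$.
\end{proof}

\subsection{Randomized Local Rules}

We use the following theorem of \citet{CJMW20}. For every profile of rankings and every integer $1\le\ell\le m$, there is a random set $C$ of $\ell$ alternatives, called a \emph{stable lottery}, such that for each alternative $a$ the expected fraction of voters who rank $a$ strictly above all of $C$ is at most $1/\ell$. A harmonic lottery will handle the first $\kappa$ positions of the rankings, and local stable lotteries will handle the others.

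\begin{theorem}\label{thm:ord-up}
Let $H=\sum_{j=1}^{\kappa}1/j$. With independent lotteries, there is an ordinal mechanism with distortion at most $\sqrt{18mH}+15\sqrt m$ for elections with at most $k$ districts of arbitrary sizes.
\end{theorem}

\begin{proof}
The bound is monotone in $k$, so let $k$ be the actual number of districts. Put $\ell=\lceil\sqrt m/k\rceil$. Each district $d$ nominates one of the following, with probability $1/3$ each:
\begin{itemize}
\item a uniformly random alternative;
\item the $j$-th choice of a uniformly random voter, where $j\le\kappa$ is chosen with probability $1/(jH)$;
\item a uniformly random member of a stable lottery $C_d$ of size $\ell$ for the district.
\end{itemize}
The final rule elects $r_d$ with probability $(\omega_d+1/k)/2$. The first option gives $W\ge1/(3m)$.

Write $s=s_1+s_2$, where $s_1$ comes from the voters who rank $o$ in their first $\kappa$ positions. A voter has value at most $1/j$ for her $j$-th choice, so $\Pr[w=o]\ge s_1/(6H)$. Therefore $s_1^2\le6HW\le18mHW^2$.

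The other voters have value at most $1/\kappa$ for $o$. If $k\ge\sqrt m$, then $s_2\le1/\sqrt m\le3\sqrt m\,W$. Otherwise $\kappa=k$ and $\sqrt m\le k\ell\le2\sqrt m$. Each such voter $i$ in district $d$ satisfies
\[
v_{io}\le\sum_{a\in C_d}v_{ia}+\frac1k\one{i\text{ ranks }o\text{ strictly above all of }C_d}.
\]
Summing over these voters, dividing by $n$ and taking expectations, we get
\[
s_2\le\sum_d\E\Big[\sum_{a\in C_d}\SW(a)\Big]+\frac1{k\ell}\le6k\ell W+\frac1{\sqrt m}\le15\sqrt m\,W.\qedhere
\]
\end{proof}

In the matching instance, about $\sqrt{m\log k}$ alternatives are popular across districts, and any of them could be optimal. The optimal one differs only in that the alternatives just above it are of purely local interest. A district cannot tell which of its alternatives are local, and the other districts do not know which ones to report on.

\begin{theorem}\label{thm:ord-low}
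Every ordinal mechanism with a shared lottery has distortion $\Omega(\sqrt{m\log k})$ for symmetric elections with exactly $k$ districts, whenever $2\le k\le m^{2/5}$. Consequently, for every $k\ge2$, its distortion with at most $k$ districts is $\Omega(\sqrt{m\log\kappa})$.
\end{theorem}

\begin{proof}
The second claim follows from the first by using $\min\{k,\lfloor m^{2/5}\rfloor\}$ districts. Fix the seed.

Let $K=\min\{k,\lfloor m^{1/200}\rfloor\}$. Split the districts into $K$ \emph{groups}, each of share at most $2/K$. All districts of a group will be identical. The \emph{message} $M_g$ of group $g$ is its list of representatives, which takes at most $m^k$ values.

Let $J$ be the largest integer such that $B:=J2^{J-1}\le K$. Then $J=\Theta(\log k)$. Let $N$ be a multiple of $B$ in $[\sqrt{mJ},2\sqrt{mJ}]$. Fix disjoint sets $A_1,\dots,A_N\subseteq\calM$ of size $q=\lfloor m/N\rfloor\ge m^{0.49}$, and call their indices \emph{slots}.

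\paragraph{The rankings.}
Take a forest of $N/B$ complete binary trees with $J$ levels. A node at height $j\in\{0,\dots,J-1\}$ holds an ordered list of $2^j$ \emph{positions}. Each tree has $B$ positions, so the forest has $N$ positions and $n_0=N/J$ leaves.

Group $g$ receives a bijection $\pi_g$ from slots to positions, and an alternative $X_g(y)\in A_y$ for each slot $y$. It places $X_g(y)$ at position $\pi_g(y)$. Each of its districts has one voter per leaf. This voter ranks the alternatives on her path to the root first, from the leaf upwards, and then the rest in a fixed order.

\paragraph{The values.}
Choose a \emph{target} slot $x$ uniformly at random. Suppose that $\pi_g(x)$ belongs to a node of height $j$. The $2^j$ voters below that node have uniform values on their first $2^{j+1}-1$ alternatives, which include $X_g(x)$. All other voters have uniform values on $\calM$. Let $S_g$ be the set of the $B-1$ other slots that $\pi_g$ maps to the same tree as $x$. In each district $d$ of group $g$,
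\begin{equation}\label{eq:values}
u_d(X_g(x))\ge\frac1{2n_0},\qquad u_d(a)\le\frac1m+\frac1{n_0}\one{a=X_g(y)\text{ for some }y\in S_g\cup\{x\}}.
\end{equation}

\paragraph{The distributions.}
For $\tau\in[0,1/2]$, define $P_\tau$ as follows. Choose the bijections $\pi_g$ and \emph{hidden} alternatives $h_y\in A_y$ uniformly and independently. For $a,b\in A_y$, let $c_\tau(a,b)$ be $\tau$ if $a=b$ and $(1-\tau)/(q-1)$ otherwise. Then draw all $X_g(y)$ independently, from $c_\tau(\cdot,h_y)$ if $y\in S_g$ and from $c_{1/2}(\cdot,h_y)$ if $y\notin S_g$.

The hard distribution is $P_0$. By \eqref{eq:values}, $\E[\OPT]\ge\E[\SW(h_x)]\ge1/(4n_0)=\Omega(\sqrt{J/m})$. Moreover, under $P_0$ we have $\SW(w)\le1/m+2\varphi/n_0$, where
\[
\varphi=\one{w\in A_x}+\frac1K\sum_g\one{w=X_g(y)\ne h_y\text{ for some }y\in S_g}\in[0,1].
\]
Let $F_x(\tau)$ be the expectation of $\varphi$ under $P_\tau$, given the target $x$.

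Under $P_{1/2}$, the law of $(h,\pi,X)$ does not depend on $x$, and $(\pi,X)$ determines $w$. Fix $(h,\pi,X)$ and sum $\varphi$ over $x$. For each $g$ and $y$, exactly $B-1\le K$ targets have $y\in S_g$. So the sum is at most $1+\nu$, where $\nu$ is the largest number of groups that receive the same non-hidden alternative. Since $\Pr[\nu\ge4]\le m(K/(q-1))^4\le1/K$ and $\nu\le K$, we get $\sum_xF_x(1/2)\le5$.

Lemma~\ref{lem:interp} below now gives $\sum_xF_x(0)=O(1)$. Hence, under $P_0$,
\[
\E[\SW(w)]\le\frac1m+O\Big(\frac1{n_0N}\Big)=O\Big(\frac1m\Big),
\]
and the distortion is $\Omega(\sqrt{mJ})$.
\end{proof}

\begin{lemma}\label{lem:interp}
In the setting above, $F_x(0)\le\e^{82}\big(F_x(1/2)+1/N\big)$ for every slot $x$.
\end{lemma}

\begin{proof}
Fix $x$ and $\tau\in(0,1/2]$, and write $F=F_x$. Let $T_g=(M_g,S_g,X_g|_{S_g})$ and $T=(T_g)_g$. Let $Q_g(h)$ be the probability of the message $M_g$ given $h$, $S_g$ and $X_g|_{S_g}$. It depends neither on $\tau$ nor on $h|_{S_g}$. The groups are independent given $h$, so
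\begin{equation}\label{eq:joint}
P_\tau(h,T)=\text{const}\cdot\prod_g\Big(Q_g(h)\prod_{y\in S_g}c_\tau(X_g(y),h_y)\Big).
\end{equation}
The winner is determined by $T$. Thus $\varphi$ is a function of $(h,T)$, and it does not depend on $h_y$ unless $w\in A_y$. In particular, $F$ is a polynomial.

For $a\in A_y\setminus\{h_y\}$, let $h^a$ be $h$ with $h_y$ replaced by $a$, and let $\rho_g(a)=Q_g(h^a)/Q_g(h)$. Put $\varepsilon=K^{-3}$. We say that $g$ \emph{watches} $a$ if $y\in S_g$ or $\rho_g(a)<1-\varepsilon$. This depends only on $(h,T_g)$.

A \emph{mismatch} is a pair $(g,y)$ with $y\in S_g$ and $X_g(y)\ne h_y$. There are at most $K^2$ mismatches. A mismatch is \emph{exposed} if some group other than $g$ watches $X_g(y)$. Let $Z$ be the number of exposed mismatches.

\paragraph{Step 1: the derivative.}
Differentiating \eqref{eq:joint} gives
\[
-F'(\tau)=\sum_{h,T}P_\tau(h,T)\,\varphi(h,T)\sum_g\sum_{y\in S_g}\Big(\frac{\one{X_g(y)\ne h_y}}{1-\tau}-\frac{\one{X_g(y)=h_y}}\tau\Big).
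\]
Fix $T$, $g$, $y\in S_g$ and all coordinates of $h$ except $h_y$, and put $a=X_g(y)$. The choice $h_y=a$ gives one nonpositive term. Divide it equally among the $q-1$ terms with $h_y\ne a$. Each combined term corresponds to a mismatch and is at most $2P_\tau(h,T)\varphi(h,T)$. In particular, we may discard those with $P_\tau(h,T)=0$.

Suppose that the mismatch is not exposed and $w\notin A_y$. Then $y$ lies in no other $S_{g'}$, and $\varphi(h^a,T)=\varphi(h,T)$. By \eqref{eq:joint}, the combined term equals
\[
\frac{P_\tau(h,T)\varphi(h,T)}{1-\tau}\Big(1-\prod_{g'\ne g}\rho_{g'}(a)\Big)\le2K\varepsilon\,P_\tau(h,T)\varphi(h,T).
\]
Unexposed mismatches have distinct slots, so at most one of them has $w\in A_y$. Since $K^2\cdot K\varepsilon=1$, we conclude that
\begin{equation}\label{eq:deriv}
-F'(\tau)\le2\,\E[\varphi\cdot(2+Z)].
\end{equation}

\paragraph{Step 2: a group watches few alternatives.}
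Condition on $h$, $S_g$ and $X_g|_{S_g}$. The variables $X_g(y)$ with $y\notin S_g$ are then independent. Conditioning also on $M_g$ multiplies the law of $X_g(y)$ by a density $\lambda_y$, whose divergence is $\delta_y=\sum_{b\in A_y}c_{1/2}(b,h_y)\psi(\lambda_y(b))$. The joint density is at most $1/Q_g(h)$, so
\[
\sum_{y\notin S_g}\delta_y\le\ln(1/Q_g(h)).
\]
Replacing $h_y$ by $a$ changes only the law of $X_g(y)$ in this group. Therefore
\[
\rho_g(a)-1=\sum_{b\in A_y}\big(c_{1/2}(b,a)-c_{1/2}(b,h_y)\big)\lambda_y(b)=\frac{q-2}{2(q-1)}\big(\lambda_y(a)-\lambda_y(h_y)\big).
\]
So if $g$ watches $a$, then $\lambda_y(a)$ or $\lambda_y(h_y)$ differs from $1$ by more than $\varepsilon$. At such a point $\psi$ is at least $\varepsilon^2/4$.

Let $\alpha_g(y)$ be the fraction of $A_y\setminus\{h_y\}$ that $g$ watches. For $y\notin S_g$ we get $\delta_y\ge\varepsilon^2/8$ if $\lambda_y(h_y)$ deviates, and $\delta_y\ge\alpha_g(y)\varepsilon^2/8$ otherwise. In both cases $\alpha_g(y)\le8\delta_y/\varepsilon^2$. Call $g$ \emph{typical} if $Q_g(h)\ge m^{-k-1}$. As there are at most $m^k$ messages, this fails with probability at most $1/m$. A typical group satisfies
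\[
\sum_y\alpha_g(y)\le V:=B+8K^6(k+1)\ln m .
\]

\paragraph{Step 3: few mismatches are exposed.}
Suppose that all groups are typical and $Z\ge80$. Assign to each exposed mismatch $(g,y)$ a group $g'\ne g$ that watches $X_g(y)$. In a random red--blue coloring of the groups, $g$ is red and $g'$ is blue with probability $1/4$. Hence there are $20$ distinct mismatches $(g_i,y_i)$ with typical watchers $g_i'$, such that the sets $\{g_i\}_i$ and $\{g'_i\}_i$ are disjoint.

Fix these groups, in one of at most $K^{40}$ ways. Condition on $h$ and on all $T_{g_i'}$, with the watchers typical. The sets $S_g$ of the other groups are still independent uniform $(B-1)$-subsets of the slots other than $x$. So, for given slots making the pairs $(g_i,y_i)$ distinct, all the events $y_i\in S_{g_i}$ hold with probability at most $(B/N)^{20}$. Given that, the $X_{g_i}(y_i)$ are independent, and each is watched by $g_i'$ with probability at most $\alpha_{g_i'}(y_i)$. Summing over slots and groups,
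\[
\Pr[Z\ge80]\le\frac Km+\Big(\frac{K^2BV}N\Big)^{20}\le\frac{K+1}m .
\]
The last step uses $K^2BV/N=O(K^9k\ln m/\sqrt m)=O(m^{-0.055}\ln m)$, which is at most $m^{-1/20}$ for large $m$.

\paragraph{Step 4: integration.}
Since $\varphi\le1$ and $Z\le K^2$, inequality \eqref{eq:deriv} yields
\[
-F'(\tau)\le164F(\tau)+\frac{2K^2(K+1)}m\le164\Big(F(\tau)+\frac1N\Big).
\]
Thus $\e^{164\tau}(F(\tau)+1/N)$ is nondecreasing on $[0,1/2]$, and the lemma follows.
\end{proof}

This establishes the last entries of Table~\ref{tab:overview}, and hence Theorem~\ref{thm:main}.

\section{Conclusion and Possible Extensions}

We have determined the optimal distortion of distributed voting for both kinds of ballots and four kinds of randomization. With cardinal ballots, abstention and a shared lottery bring polynomial gains. With ordinal ballots, a shared lottery does not help in the worst case, and districts cost a factor of $\Theta(\sqrt{\log\min\{k,m\}})$ over a centralized election.

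We did not optimize the constants, and the one in Theorem~\ref{thm:ord-low} is far from practical. A finer question also remains. Table~\ref{tab:overview} takes the worst case over at most $k$ districts. For \emph{exactly} $k$ equal districts, our bounds are tight for every $k$ with deterministic local rules, and for cardinal mechanisms with a shared lottery. In the other cases we have shown tightness for $k\le m^{2/5}$. Theorem~\ref{thm:sh-up} shows that a large number of equal districts can be an advantage, and it would be interesting to quantify this advantage for independent lotteries and for ordinal ballots. Finally, our cardinal mechanisms are neither neutral nor designed to be truthful, and we do not know the price of either property.

\end{document}
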